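\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Bm}{B^{\mathrm{m}}}
\newcommand{\Bit}{B^{\mathrm{it}}}
\newcommand{\Vb}{\overline{V}}

\title{The optimal permutation-based confidence envelope for the false discovery proportion and its exact computation}
\author{Claude}
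\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation methods give upper bounds for the false discovery proportion that hold for many rejection cut-offs at once and adapt to unknown dependence. Hemerik, Solari and Goeman improved Meinshausen's bounds with an iterative method. Its cost can be exponential in the number $m$ of hypotheses, and it can stop far short of closed testing. We give an exact shortcut for the full closed testing procedure. It uniformly improves the iterative method under the same assumptions. For a fixed number $w$ of permutations it takes $O(m^{k+2})$ operations per bound, where $k=\lfloor\alpha w\rfloor$, and almost linear time if the set of cut-offs is fixed and finite. In the absence of ties, no valid improvement of Meinshausen's method gives a smaller bound at any cut-off. The exponent has the optimal order: under the exponential time hypothesis, no valid method that is as good as the iterative method runs in time $f(w)m^{o(k)}$. Unless $\mathrm{P}=\mathrm{NP}$, none runs in time polynomial in both $m$ and $w$. For large $w$ we give a fast valid method with an explicit bound on its loss.
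\end{abstract}

\section{Introduction}

A researcher who tests many hypotheses usually wants to know which fraction of the rejections is wrong. This fraction is the false discovery proportion (FDP). Since the rejection cut-off is often picked after seeing the data, confidence bounds for the FDP are most useful when they hold for all cut-offs simultaneously. Permutations allow such bounds to adapt to the dependence among the \emph{p}-values.

The first method of this kind is due to \citet{M06}. \citet{HSG19} gave it a rigorous basis, extended it to general families of candidate envelopes, and improved it by an iterative method. \citet{BNR20} and \citet{A23} obtained bounds for arbitrary sets of hypotheses; the latter use the iterative method and show that a version of it improves the step-down procedure of the former.

The iterative method has two drawbacks. Each step is a maximization over a number of subsets that can be exponential in the number $m$ of hypotheses, so that in applications a random sample of subsets is used, without proof of validity. Moreover, the method need not reach the bounds of closed testing \citep{GW06,GS11}, although only closed testing procedures are admissible \citep{GHS21}. \citet{HSG19} define the relevant closed testing procedure, but regard it as usually infeasible beyond about 20 hypotheses.

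Exact polynomial-time shortcuts for closed testing are known for Simes tests \citep{G19} and for monotone symmetric tests \citep{D20}. Their critical values depend on an intersection hypothesis only through its size, which is not true of permutation tests. With permutations, such shortcuts are known for the max\emph{T} method \citep{WY93} and its lexicographic refinements \citep{C26}. For sum tests, which include the case of one cut-off treated by \citet{HG18}, \citet{V23} give a branch and bound algorithm that converges to closed testing, without a polynomial bound on the time to convergence. We know of no exact shortcut for general permutation-based envelopes.

In this paper we provide one. Let $w$ be the number of permutations, $1-\alpha$ the confidence level and $k=\lfloor\alpha w\rfloor$. First, we compute the closed testing bound of any set of hypotheses in $f(k)w^km^{k+2}$ operations, for every family of candidate envelopes (Theorem~\ref{thm:main}). This bound is never worse than that of the iterative method, and can be $0$ where the iterative FDP bound is $1$. Second, we show that, apart from ties, it is the pointwise smallest among all valid improvements of Meinshausen's method (Theorem~\ref{thm:opt}). Third, one would like the same result in time polynomial in both $m$ and $w$. We prove that this is impossible unless $\mathrm P=\mathrm{NP}$, and that under the exponential time hypothesis the exponent of $m$ must be of order $k$ (Theorem~\ref{thm:hard}). These lower bounds apply to every valid method that is at least as good as the iterative one. Finally, we show that sampling subsets at random is not valid, and give a fast valid alternative for large $w$ (Theorem~\ref{thm:fast}).

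Section~\ref{sec:setting} recalls the existing procedures. Section~\ref{sec:shortcut} contains the shortcut and Section~\ref{sec:opt} its optimality properties. Approximation methods are the subject of Section~\ref{sec:approx}.

\section{Existing procedures}\label{sec:setting}

\subsection{Setting and notation}

Let $X$ be the data and let $H_1,\dots,H_m$ be hypotheses with \emph{p}-values $P_i(X)\in[0,1]$. The true hypotheses have index set $\N$. Let $G$ be a finite group of transformations of the sample space. We work in the framework of \citet{HSG19}, in which the \emph{p}-values need not be uniform and only the following is assumed.

\begin{assumption}\label{as}
For each $g\in G$, the distribution of the array $(P_i(hX):i\in\N,\,h\in G)$ does not change when $X$ is replaced by $gX$.
\end{assumption}

Let $g_1$ be the identity. Draw $g_2,\dots,g_w$ uniformly, either with replacement from $G$ or without replacement from $G\setminus\{g_1\}$. The numbers $P_i^j=P_i(g_jX)$ form the \emph{p-value matrix}, with a row for each $j$ and a column for each $i$. For $t\in[0,1]$ and $\I\subseteq\{1,\dots,m\}$ put
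\[
\R^j(t)=\{i:P_i^j\le t\},\qquad R^j_\I(t)=\#(\I\cap\R^j(t)).
\]
The superscript is omitted for the observed row $j=1$, and $R(t)=\#\R(t)$. Fix $\alpha\in(0,1)$ and a nonempty set $\T\subseteq[0,1]$ of cut-offs. We assume $k=\lfloor\alpha w\rfloor\ge1$, since otherwise the permutation tests below never reject. Inequalities between functions of $t$ are meant on $\T$.

A \emph{confidence envelope} is a random function $B:\T\to\{0,1,\dots\}$ with $\mathbb P(R_\N\le B)\ge1-\alpha$. On the event $R_\N\le B$, the FDP at every cut-off $t$ with $R(t)>0$ is at most $B(t)/R(t)$. On the same event every set $\Ss$ contains at most
\begin{equation}\label{eq:interp}
\Vb_B(\Ss)=\min\Big\{\#\Ss,\ \min_{t\in\T}\big[B(t)+\#(\Ss\setminus\R(t))\big]\Big\}
\end{equation}
true hypotheses. This is the interpolated bound of \citet{BNR20}.

\subsection{Candidate envelopes}

Let $\BB$ be a totally ordered family of functions $\T\to\{0,1,\dots\}$, fixed in advance. For each $\I$, \citet{HSG19} consider the smallest $B_\I\in\BB$ such that $R^j_\I\le B_\I$ for at least $(1-\alpha)w$ rows $j$. Like them, we assume that such minima exist. In particular the candidates
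\[
c(p,r)=\min\{B\in\BB: B(t)\ge r\text{ for all }t\in\T\text{ with }t\ge p\},\qquad p\in[0,1],\ 1\le r\le m,
\]
exist: $c(p,r)$ equals $B_\I$ when $\I$ consists of $r$ columns with all entries $p$. Clearly $c(p,r)$ is non-increasing in $p$ and non-decreasing in $r$.

Let $C^j_\I$ be the smallest candidate with $R^j_\I\le C^j_\I$. Then $B_\I$ is the $(k+1)$-th largest of $C^1_\I,\dots,C^w_\I$. If $\I\neq\emptyset$ and $p_{(1)}\le p_{(2)}\le\dots$ are the sorted values $P_i^j$, $i\in\I$, then
\begin{equation}\label{eq:pivot}
C^j_\I=\max_{1\le r\le\#\I}c(p_{(r)},r),
\end{equation}
because $R^j_\I\le B$ means that $B(t)\ge r$ whenever $t\in\T$ and $t\ge p_{(r)}$. This is a form of the pivotal statistic of \citet{BNR20}.

The main example is the \emph{Simes-type family} with a fixed shift $\delta\ge0$,
\[
B^{\lambda}(t)=\#\{1\le i\le m:i\lambda-\delta\le t\},\qquad\lambda\in[0,\infty).
\]
Write $B^\infty=0$ and $Z^j_\I=\sup_{t\in\T}R^j_\I(t)/(t+\delta)$, with $0/0=0$. Then $R^j_\I\le B^\lambda$ if and only if $\lambda\le1/Z^j_\I$. Hence $C^j_\I=B^{1/Z^j_\I}$, and the candidates $C^j_\I$ are ordered exactly as the numbers $Z^j_\I$.

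\subsection{Single-step method, iterative method and closed testing}

We call $\I$ \emph{accepted} if $R_\I\le B_\I$. Equivalently,
\begin{equation}\label{eq:acc}
\#\{2\le j\le w: C^j_\I\ge C^1_\I\}\ge k .
\end{equation}
\citet[Section 2.5]{HSG19} prove that under Assumption~\ref{as}, $\N$ is accepted with probability at least $1-\alpha$. Since $B_\I$ increases with $\I$, it follows that $\Bm=B_{\{1,\dots,m\}}$ is a confidence envelope. This is their version of Meinshausen's method.

Their iterative method fixes $s\in\T$, starts from $B_0=\Bm$ and sets
\[
B_{i+1}=\max\big\{B_{\K^c}:\K\subseteq\R(s),\ \#\K=[R(s)-B_i(s)]^+\big\}.
\]
The sequence is non-increasing and eventually constant. Their main theorem states that its limit $\Bit$ is a confidence envelope. The closed testing bounds, defined in their supplement, are
\[
V^*(\Ss)=\max\{\#(\I\cap\Ss):\I\text{ is accepted}\},\qquad B^*(t)=V^*(\R(t)).
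\]
The following comparison is implicit in their proofs.

\begin{proposition}\label{prop:dom}
With probability at least $1-\alpha$, $\#(\N\cap\Ss)\le V^*(\Ss)$ for all $\Ss$. Every accepted set $\I$ satisfies $B_\I\le\Bit$. Consequently $V^*\le\Vb_{\Bit}$ and $B^*\le\Bit$.
\end{proposition}

\begin{proof}
The first statement holds whenever $\N$ is accepted. Let $\I$ be accepted. We have $B_\I\le B_0$. If $B_\I\le B_i$, then $R_\I(s)\le B_i(s)$, so some $\K\subseteq\R(s)\setminus\I$ has size $[R(s)-B_i(s)]^+$. Then $B_\I\le B_{\K^c}\le B_{i+1}$. By induction $R_\I\le B_\I\le\Bit$, which gives $\#(\I\cap\Ss)\le\Vb_{\Bit}(\Ss)$.
\end{proof}

The induction also covers the versions of the iterative method in which the best $s$ is chosen anew in each step.

\section{Shortcut}\label{sec:shortcut}

\subsection{Introduction}

The definition of $V^*$ involves $2^m$ sets, each with its own critical value. We remove this difficulty in two steps. Acceptance of a set can be certified by $k$ rows and one cut-off in each of them. Once these are fixed, hypotheses fall into at most $2^{k+1}$ classes, and only the number taken from each class matters.

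\begin{definition}\label{def:conf}
A \emph{configuration} consists of a set $\A\subseteq\{2,\dots,w\}$ of size $k$, a value $t_j\in\{P_1^j,\dots,P_m^j\}$ for each $j\in\A$, and a candidate
\[
B\in\{c(t_j,r):j\in\A,\ 1\le r\le m\}
\]
such that $r_j=\min\{1\le r\le m:c(t_j,r)\ge B\}$ exists for every $j\in\A$.
\end{definition}

\begin{lemma}\label{lem:conf}
A nonempty set $\I$ is accepted if and only if, for some configuration,
\begin{equation}\label{eq:cert}
R_\I\le B\qquad\text{and}\qquad R^j_\I(t_j)\ge r_j\quad\text{for all }j\in\A .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:cert} holds, then \eqref{eq:pivot} gives $C^j_\I\ge c(t_j,r_j)\ge B\ge C^1_\I$ for all $j\in\A$, so \eqref{eq:acc} holds.

Conversely, let $\A$ consist of $k$ rows counted in \eqref{eq:acc}. By \eqref{eq:pivot}, for each $j\in\A$ there are an entry $t_j$ of row $j$ and an $r_j'\ge1$ with $C^j_\I=c(t_j,r_j')$ and $R^j_\I(t_j)\ge r_j'$. Take $B=\min_{j\in\A}C^j_\I$. This is a configuration, with $r_j\le r_j'$ and $R_\I\le C^1_\I\le B$.
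\end{proof}

The sets with $R_\I\le B$ form a matroid with rank function $\Vb_B$, and the next lemma is a case of the theorem of \citet{R42}. It has a short direct proof.

\begin{lemma}\label{lem:count}
Partition $\{1,\dots,m\}$ into classes $\D$, and let $y_\D\ge0$ be integers. There is a set $\I$ with $R_\I\le B$ and $\#(\I\cap\D)=y_\D$ for all $\D$ if and only if
\begin{equation}\label{eq:rank}
\sum_{\D\subseteq\U}y_\D\le\Vb_B(\U)\qquad\text{for every union $\U$ of classes.}
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from $\#(\I\cap\U)\le R_\I(t)+\#(\U\setminus\R(t))$. Suppose that \eqref{eq:rank} holds. Then $y_\D\le\#\D$, and we let $\I$ contain $y_\D$ members of each $\D$ with the largest observed \emph{p}-values. For $t\in\T$,
\[
R_\I(t)=\sum_\D\big[y_\D-\#(\D\setminus\R(t))\big]^+ .
\]
Let $\U$ be the union of the classes whose term is positive. Then $R_\I(t)=\sum_{\D\subseteq\U}y_\D-\#(\U\setminus\R(t))$, which is at most $B(t)$ by \eqref{eq:rank} and \eqref{eq:interp}.
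\end{proof}

\subsection{Exact method}

Fix $\Ss$ and a configuration. Put two hypotheses in the same class if they belong to the same sets among $\Ss$ and $\R^j(t_j)$, $j\in\A$. Consider the following program in at most $2^{k+1}$ non-negative integer variables:
\begin{equation}\label{eq:ip}
\text{maximize }\sum_{\D\subseteq\Ss}y_\D\quad\text{subject to \eqref{eq:rank} and}\quad\sum_{\D\subseteq\R^j(t_j)}y_\D\ge r_j\ \ (j\in\A).
\end{equation}
In stating running times we count it as one operation to find $c(p,r)$, to evaluate a candidate, or to compare two candidates. We use that an integer linear program with $n$ variables and binary length $L$ can be solved in $f(n)L^{O(1)}$ operations \citep{L83,K87}. Here and below $f$ denotes a function of the indicated arguments only, which may change between occurrences.

\begin{theorem}\label{thm:main}
For every $\BB$, $\T$ and $\Ss$, the bound $V^*(\Ss)$ is the largest value of \eqref{eq:ip} over all configurations, or $0$ if none of these programs is feasible. It can be computed in
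\[
f(k)\,w^k\,m^{k+2}
\]
operations, and in $f(k,\#\T)\,w^k\,m(\log 2m)^{O(1)}$ operations if $\T$ is finite. In particular, for every fixed $w$, the confidence envelope $B^*\le\Bit$ can be computed in time polynomial in $m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, the feasible points of \eqref{eq:ip} are exactly the vectors of class counts of the sets $\I$ that satisfy \eqref{eq:cert}. The objective is $\#(\I\cap\Ss)$. Lemma~\ref{lem:conf} now gives the first statement.

There are at most $\binom{w-1}{k}km^{k+1}$ configurations, so it suffices to handle each in $f(k)m$ operations. Label the hypotheses so that $P_1\le\dots\le P_m$, and let
\[
\nu_i=\max\{1\le r\le m:c(P_i,r)\le B\},
\]
with $\max\emptyset=0$. Thus $\nu_i$ is the minimum of $m$ and the values $B(t)$ with $t\in\T$, $t\ge P_i$. These numbers are non-decreasing in $i$, so one joint pass through $i$ and $r$ finds them all in $O(m)$ operations. Grouping the cut-offs in \eqref{eq:interp} by the last index in $\U\cap\R(t)$ gives
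\[
\Vb_B(\U)=\min\Big\{\#\U,\ \min_{i\in\U}\big[\nu_i+\#\{i'\in\U:i'>i\}\big]\Big\},
\]
which takes $O(m)$ operations for each of the at most $2^{2^{k+1}}$ unions $\U$. The classes and the $r_j$ take $O(km)$ operations. The program has binary length at most $f(k)\log 2m$, so it is solved in $f(k)(\log 2m)^{O(1)}\le f(k)m$ operations.

Now let $\T$ be finite. Round each entry of the matrix up to the next point of $\T\cup\{1\}$. This does not change which sets are accepted, and leaves at most $\#\T+1$ choices for each $t_j$. For each choice of $\A$ and $(t_j)$, tabulate the numbers $\#\D$ and $\#(\D\setminus\R(t))$, $t\in\T$, in $f(k,\#\T)m$ operations. For each of the at most $km$ candidates $B$, find the $r_j$ by bisection and evaluate \eqref{eq:interp} from the table. Setting up and solving \eqref{eq:ip} then takes $f(k,\#\T)(\log2m)^{O(1)}$ operations.

The last statement follows from Proposition~\ref{prop:dom}, as there are at most $m+1$ different sets $\R(t)$.
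\end{proof}

For example, if $\alpha=0.05$ and $w=20$, then \eqref{eq:ip} has at most four variables and a bound costs $O(m^3)$ operations.

Integer programming, with its large constant $f(k)$, can be avoided at the price of a higher exponent. Go through the hypotheses in the order $1,\dots,m$. By \eqref{eq:pivot}, hypothesis $i$ may be added to a partial set $\I$ precisely when $\#\I<\nu_i$. It is therefore enough to store the smallest attainable $\#\I$ for each value of $(\#(\I\cap\Ss),(R^j_\I(t_j))_{j\in\A})$. This solves \eqref{eq:ip} in $O(k(m+1)^{k+2})$ operations.

\subsection{Example}

The improvement over the iterative method can be as large as possible. Take the Simes-type family with $\delta=0$ and $\T=[0.001,0.01]$, and let $m=11n$. A set $\Ss$ of $n$ hypotheses has \emph{p}-value $0.001$ in row $1$. The set $\J$ of the other $10n$ hypotheses has \emph{p}-value $0.01$ in rows $1,\dots,k+1$. All other entries are $1$.

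The set $\J$ is accepted and $B_\J(t)=\lfloor1000nt\rfloor\ge n$ on $\T$. By Proposition~\ref{prop:dom}, $\Bit\ge n$ for every choice of $s$. Thus the iterative FDP bound for $\Ss=\R(0.001)$ is $1$, also after interpolation. On the other hand, if $\I$ meets $\Ss$, then
\[
Z^1_\I\ge100\,\#\I>100\,\#(\I\cap\J)\ge Z^j_\I\qquad(j\ge2),
\]
so $\I$ is not accepted. Hence $V^*(\Ss)=0$.

\section{Optimality}\label{sec:opt}

\subsection{Optimality of the bounds}

By a \emph{method} we mean a rule that assigns to every $w\times m$ \emph{p}-value matrix a function $\widetilde B$ on $\T$, and that ignores the order of rows $2,\dots,w$. A method is \emph{valid} if $\widetilde B$ is a confidence envelope in every setting that satisfies Assumption~\ref{as}. The methods $\Bm$, $\Bit$ and $B^*$ are valid. We call $\I$ \emph{untied} if exactly $k$ rows satisfy $C^j_\I>B_\I$.

\citet{GHS21} use the fact that a test which exhausts its level cannot be enlarged to show that closed testing procedures can be admissible. Here the same idea gives more: $B^*$ lies below every competing improvement of $\Bm$.

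\begin{theorem}\label{thm:opt}
Suppose $1\notin\T$. Let $\widetilde B$ be a valid method with $\widetilde B\le\Bm$ for every matrix. Then for every matrix and every accepted, untied set $\I$ we have $\widetilde B\ge R_\I$. In particular, $\widetilde B\ge B^*$ for every matrix whose nonempty accepted sets are untied.
\end{theorem}

\begin{proof}
Let $x$ be the matrix. Below, $B_\I$, $C^j_\I$ and $R^j_\I$ refer to $x$. Let $\A$ be the set of the $k$ rows with $C^j_\I>B_\I$. Since $\I$ is accepted, $1\notin\A$. Put $x^{(1)}=x$. For $j\ge2$, obtain $x^{(j)}$ by shifting the rows of $x$ cyclically until row $j$ comes first, and then replacing all entries outside the columns $\I$ by $1$.

Consider the setting with sample space $[0,1]^{w\times m}$, in which $G$ is the group of cyclic row shifts, $P_i(X)=X_{1i}$ and $\N=\I$. Let $X=x^{(J)}$ with $J$ uniform on $\{1,\dots,w\}$. The columns of $X$ in $\I$ are a uniformly random cyclic shift of those of $x$, so Assumption~\ref{as} holds. Draw the transformations without replacement. The \emph{p}-value matrix is then $X$, up to the order of rows $2,\dots,w$.

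If $J=j\in\A$, the columns outside $\I$ are not counted at any cut-off in $\T$. Meinshausen's envelope then equals $B_\I$, while the number of false positives at $t$ is $R^j_\I(t)$. As $R^j_\I\not\le B_\I$, the envelope $\Bm$ fails, and so does $\widetilde B$. If $\widetilde B$ also failed for $J=1$, its error probability would be at least $(k+1)/w>\alpha$. Hence $\widetilde B\ge R_\I$ at $x$.
\end{proof}

The same proof applies to a valid method that gives simultaneous bounds $\widetilde V(\Ss)$ for all sets, with $\widetilde V(\R(t))\le\Bm(t)$. It yields $\widetilde V\ge V^*$ under the same condition on ties.

For the Simes-type family with $\T=[0,1)$, all nonempty sets are untied if all entries are below $1$ and no two of the ratios $(P^j_i+\delta)/r$, $1\le r\le m$, from different rows coincide. This is the typical situation for continuous data.

\subsection{Optimality of the computation time}

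Deciding whether a graph on $n$ vertices has a clique of size $\kappa$ is NP-complete \citep{K72}. Under the exponential time hypothesis \citep{IP01}, it cannot be decided in time $f(\kappa)n^{o(\kappa)}$ \citep{C06}. We encode this problem in a \emph{p}-value matrix. Each of $\kappa$ rows will choose a vertex through the cut-off at which it crosses the envelope, and one more row will fix the sum of the chosen vertex labels.

\begin{theorem}\label{thm:hard}
Fix rational numbers $\alpha\in(0,1)$, $\delta\ge0$ and $0<s_0<s<1$, and a set $\T$ with $[s_0,s]\subseteq\T\subseteq[0,1)$. Let $\BB$ be the Simes-type family. For all $m$ and $w\ge1/\alpha$, let $\widetilde B$ be a valid method with $\widetilde B\le\Bit$ for every matrix, where $\Bit$ uses the cut-off $s$.
\begin{enumerate}
\item[(i)] If $\widetilde B(s)$ can be computed in polynomial time from a rational matrix, then $\mathrm P=\mathrm{NP}$.
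\item[(ii)] If it can be computed in time $f(w)m^{o(k)}$, then the exponential time hypothesis is false.
\end{enumerate}
In particular, this applies to $\Bit$ and to $B^*$.
\end{theorem}

\begin{proof}
Take a graph on $\{1,\dots,n\}$ and integers $2\le\kappa\le n$ and $\kappa\le\sigma\le\kappa n$. We construct a matrix and an integer $b$ such that $\widetilde B(s)\ge b$ if and only if the graph has a $\kappa$-clique whose labels sum to $\sigma$. The matrix has $k=\kappa+1$, $w=\lceil k/\alpha\rceil$ and $m=O(\kappa^2n^2)$, and its entries have $O(\log n)$ bits. Trying the at most $\kappa n$ values of $\sigma$ then proves both statements.

\medskip\noindent\emph{Construction.}
Let $e(x,y)=1$ if $x$ and $y$ are adjacent. Let $e(x,y)=0$ otherwise, in particular if $x=y$ or $xy=0$. Put
\[
K=\tbinom\kappa2,\qquad M=2\kappa n+1,\qquad Q=2Mn+3\kappa n^2,
\]
and, for an integer $u\geq0$ chosen below,
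\[
b=u+\kappa Q+M\sigma-\sigma^2-K,\qquad d_0=u+2M\sigma,\qquad d(x)=u+Q+Mx-x^2\quad(1\le x\le n).
\]
The function $d$ is strictly increasing. Since $b-u\ge\kappa Q-K\ge\max\{Q+Mn,\,2M\kappa n\}$, the numbers $d_0$ and $d(x)$ lie in $[u,b]$. Define
\[
\pi(v)=\frac{(s+\delta)v}{b+1/2}-\delta .
\]
The difference $b-u$ does not depend on $u$ and is $O(\kappa^2n^2)$. We can therefore choose $u=O(\kappa^2n^2)$ such that $\pi$ maps $[u,b]$ into $[s_0,s]$.

Among rows $2,\dots,w$, single out $\kappa$ \emph{vertex rows}, labelled $a=1,\dots,\kappa$, and one \emph{sum row}. A column has \emph{level} $x$ in a vertex row if its entry there is $\pi(d(x))$. It is \emph{marked} if its entry in the sum row is $\pi(d_0)$. Every entry of row $1$ is $s$, and every entry not specified is $1$. There are four kinds of columns.
\begin{itemize}
\item \emph{Pair columns.} For all $a<a'$ and $1\le x,y\le n$, there are
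\[
2+e(x,y)-e(x-1,y)-e(x,y-1)+e(x-1,y-1)\in\{0,\dots,4\}
\]
columns with level $x$ in row $a$ and level $y$ in row $a'$.
\item \emph{Link columns.} For all $a$ and $1\le x\le n$, there are $2M$ marked columns with level $x$ in row $a$.
\item \emph{Fillers.} For each $a$, there are $Q$ columns with level $1$ in row $a$.
\item \emph{Common columns.} There are $u$ marked columns with level $1$ in every vertex row.
\end{itemize}
Altogether $m=O(\kappa^2n^2)$.

Given $(x_1,\dots,x_\kappa)\in\{1,\dots,n\}^\kappa$, say that a column is \emph{counted} in row $a$ if it has a level there that is at most $x_a$. Write $\xi=\sum_ax_a$ and $E=\sum_{a<a'}e(x_a,x_{a'})$. By telescoping, the number of pair columns that are counted twice is
\begin{equation}\label{eq:F}
F=\sum_{a<a'}\big\{2x_ax_{a'}+e(x_a,x_{a'})\big\}=\xi^2-\sum_ax_a^2+E .
\end{equation}
The number of counted link columns is $2M\xi$.

For a nonempty set $\I$, let $N_a$ be the number of its columns counted in row $a$ and $N_0$ the number of its marked columns. We have $Z^1_\I=\#\I/(s+\delta)$, and $Z^j_\I=0$ in all rows $j\ge2$ other than the $k$ rows singled out. By \eqref{eq:acc}, $\I$ is accepted if and only if, for some $(x_1,\dots,x_\kappa)$,
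\begin{equation}\label{eq:demand}
N_0\ge\rho d_0\quad\text{and}\quad N_a\ge\rho\,d(x_a)\ \text{ for all }a,\qquad\text{where }\rho=\frac{\#\I}{b+1/2}.
\end{equation}
If all these inequalities are strict, then $\I$ is also untied.

\medskip\noindent\emph{A clique with sum $\sigma$ implies $\widetilde B(s)\ge b$.}
Let $x_1,\dots,x_\kappa$ be such a clique, so that $\xi=\sigma$ and $E=K$. Put in $\I$ all common columns, all counted link columns and all pair columns that are counted twice. Then $N_0=d_0$ and
\[
d(x_a)-Q\le u+2Mx_a\le N_a\le u+Q\le d(x_a).
\]
So we can add fillers until $N_a=d(x_a)$ for every $a$. By \eqref{eq:F}, the resulting set has size
\[
\#\I=u+\sum_a\{d(x_a)-u\}-F=b .
\]
Hence $\rho<1$ and the inequalities \eqref{eq:demand} are strict. As $\widetilde B\le\Bit\le\Bm$, Theorem~\ref{thm:opt} gives $\widetilde B(s)\ge R_\I(s)=b$.

\medskip\noindent\emph{$\widetilde B(s)\ge b$ implies a clique with sum $\sigma$.}
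In this case $\Bit(s)\ge b$. Since $R(s)=m$ and $\Bit$ is a fixed point of the iteration, $\Bit=B_\I$ for a set $\I$ of size $\Bit(s)$. The function $R_\I$ is $0$ below $s$ and equals $\#\I=B_\I(s)$ from $s$ on, and $B_\I$ is non-decreasing. So $\I$ is an accepted set with $\#\I\ge b$.

Choose $(x_1,\dots,x_\kappa)$ as in \eqref{eq:demand}. These inequalities remain true with $\rho'=\max\{1,\rho\}$ in place of $\rho$. Indeed, if $\rho<1$, then $\#\I=b$ and $\rho v>v-1$ for all $v\le b$, while $N_0$ and the $N_a$ are integers.

At least $\sum_aN_a-(\kappa-1)u-F$ columns of $\I$ are counted in some vertex row. At most $u+2M\xi$ marked columns are counted in some vertex row, so $\I$ has at least $[N_0-u-2M\xi]^+$ further columns. As $\rho'\ge1$, we obtain $\#\I\ge\rho'\Phi$, where
\[
\Phi=\sum_ad(x_a)-(\kappa-1)u-F+2M[\sigma-\xi]^+ .
\]
Using \eqref{eq:F} and $\xi+\sigma\le M-1$, we find
\[
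\Phi-b=M|\xi-\sigma|-(\xi^2-\sigma^2)+K-E\ \ge\ |\xi-\sigma|+(K-E).
\]
If $\Phi\ge b+1$, then $\#\I\ge\rho(b+1)>\#\I$, which is impossible. Therefore $\xi=\sigma$ and $E=K$, so that $x_1,\dots,x_\kappa$ form a clique with sum $\sigma$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:hard} together show that, under the exponential time hypothesis, the best exponent of $m$ is of order $k$. They also separate a fixed finite set of cut-offs, for which the time is almost linear in $m$, from an interval of cut-offs.

\section{Approximation methods}\label{sec:approx}

\subsection{Random subsets}

The approximation method of \citet{HSG19} replaces each maximum in the iteration by a maximum over randomly drawn sets $\K$. They note that this might be anti-conservative, although it was not in their simulations. The following shows that it can be.

\begin{proposition}\label{prop:invalid}
Suppose that the approximation method draws at most a fixed number $N\ge1$ of sets in total, each uniformly. For every $\alpha$, its error probability can be arbitrarily close to $1$, even if the null \emph{p}-values are discrete uniform and the cut-off is arbitrarily small.
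\end{proposition}

\begin{proof}
Take an integer $h\ge2$ with $w=h^2\ge1/\alpha$. The set
\[
\Delta=\{0,1,\dots,h-1\}\cup\{h,2h,\dots,(h-1)h\}\subseteq\mathbb Z_w
\]
has size $\ell=2h-1$ and satisfies $\Delta-\Delta=\mathbb Z_w$. Let $s=\ell/w$ and $\T=\{s\}$, and let $\BB$ consist of the constants $0,\dots,m$. Choose a bijection $\varphi:\mathbb Z_w\to\{1/w,\dots,w/w\}$ that maps $\Delta$ onto the values at most $s$.

Let $X=(X_1,X_2)$, with $X_1$ uniform on $\mathbb Z_w$ and $X_2=0$. The group $G=\mathbb Z_w$ translates both coordinates, and we use all its elements. There are $w$ true hypotheses, with \emph{p}-values $\varphi(i+X_1)$, $i\in\mathbb Z_w$. There are $m_1$ false hypotheses, with \emph{p}-value $1/w$ if $X_2=0$ and $1$ otherwise. Assumption~\ref{as} holds.

Each row rejects exactly $\ell$ true hypotheses, so $\Bm(s)=\ell$. As $\Delta-\Delta=\mathbb Z_w$, each row $j\ge2$ shares at least one of them with row $1$. Hence $B_{\K^c}(s)\le\ell-1$ whenever $\K\supseteq\N\cap\R(s)$. Each drawn set $\K$ omits at most $\ell$ members of $\R(s)$, so it omits a true hypothesis with probability at most $\ell^2/m_1$. Thus, with probability at least $1-N\ell^2/m_1$, the final bound is less than $\ell=R_\N(s)$. Take $h$ large and then let $m_1\to\infty$.
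\end{proof}

\subsection{A valid method for many permutations}

By Theorem~\ref{thm:hard}, a valid method that is fast for all $w$ must give something up. We now give one whose loss can be bounded. Take the Simes-type family and $\T=[t_0,\tau]$ with $t_0+\delta>0$. Let $\Ls=\{i:P_i>\tau\}$, and let $z_1\ge\dots\ge z_{w-1}$ be the sorted values $Z^j_\Ls$, $j\ge2$. The influence that any other hypothesis can have on the permuted rows is measured by
\[
\gamma=\max_{i\notin\Ls}\ \sum_{j\ge2:\,P^j_i\le\tau}\ \frac{\tau+\delta}{\max\{P_i^j,t_0\}+\delta},
\]
with $\gamma=0$ if there is no such hypothesis. Define
\[
\widehat z=\min_{\gamma<q\le k}\frac{z_{k-q+1}+\dots+z_k}{q-\gamma},\qquad\widehat B=\min\{\Bm,B^{1/\widehat z}\},
\]
where $q$ ranges over the integers and $\min\emptyset=\infty$. Computing $\widehat B$ takes $O(wm\log(wm))$ operations. Write $V^*_{k'}$ for the closed testing bound at level $k'/w$, that is, with $k'$ in place of $k$.

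\begin{theorem}\label{thm:fast}
The function $\widehat B$ is a confidence envelope. For every integer $q$ with $\gamma<q\le k$ and every set $\Ss$,
\[
V^*(\Ss)\le\Vb_{\widehat B}(\Ss)\le\frac{q}{q-\gamma}\,\big\{V^*_{k-q}(\Ss)+1\big\}.
\]
\end{theorem}

\begin{proof}
Let $\I$ be accepted and $\J=\I\setminus\Ls$. Then $Z^1_\I\ge\#\J/(\tau+\delta)$ and $Z^j_\I\le Z^j_\Ls+\sum_{i\in\J}Z^j_{\{i\}}$. By the definition of $\gamma$,
\[
\sum_{j\ge2}\sum_{i\in\J}Z^j_{\{i\}}\le\frac{\gamma\,\#\J}{\tau+\delta}\le\gamma Z^1_\I .
\]
Take $k$ rows $j\ge2$ with $Z^j_\I\ge Z^1_\I$, and sum this inequality over the $q$ of them with the smallest $Z^j_\Ls$. This gives
\[
qZ^1_\I\le z_{k-q+1}+\dots+z_k+\gamma Z^1_\I .
\]
Hence $Z^1_\I\le\widehat z$. Since also $R_\I\le B_\I\le\Bm$, we have $R_\I\le\widehat B$. This proves the first inequality, and taking $\I=\N$ shows that $\widehat B$ is a confidence envelope.

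For the second inequality, put $\eta=q/(q-\gamma)\geq1$ and $B'=B^{1/z_{k-q+1}}$. From $\widehat z\le\eta z_{k-q+1}$ we get $\widehat B\le\eta(B'+1)$, and so $\Vb_{\widehat B}(\Ss)\le\eta\{\Vb_{B'}(\Ss)+1\}$. Lemma~\ref{lem:count}, with the classes $\Ss$ and $\Ss^c$, gives a set $\J'\subseteq\Ss$ of size $\Vb_{B'}(\Ss)$ with $R_{\J'}\le B'$. Since $Z^1_\Ls=0$, the candidate $B'$ equals $B_\Ls$ at level $(k-q)/w$. At that level,
\[
R_{\J'\cup\Ls}=R_{\J'}\le B_\Ls\le B_{\J'\cup\Ls},
\]
so $\J'\cup\Ls$ is accepted. Therefore $\Vb_{B'}(\Ss)\le V^*_{k-q}(\Ss)$.
\end{proof}

The guarantee is useful when $\gamma$ is small compared with $k$. With $q$ close to $(\gamma k)^{1/2}$, the relative losses in the level and in the bound are both of order $(\gamma/k)^{1/2}$, apart from rounding. Suppose, for instance, that $\delta=0$ and that the \emph{p}-values are permutation \emph{p}-values, in the sense that $\#\{j:P^j_i\le t\}\le wt$ for all $i$ and $t$. Then, whatever the dependence,
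\[
\gamma\le w\int_0^\tau\frac{\tau\,dp}{\max\{p,t_0\}}=w\tau\{1+\log(\tau/t_0)\}.
\]
So the method is close to optimal when the cut-offs of interest are much smaller than $\alpha$.

\section{Discussion}

The iterative method of \citet{HSG19} can be replaced by full closed testing, at a cost that is polynomial in the number of hypotheses for each fixed number of permutations. Apart from ties, this leaves no room for further improvement of Meinshausen's method with the same family of candidates. With ties the local tests do not exhaust their level, and tie-breaking, as studied for the max\emph{T} method by \citet{C26}, may give more.

The exact shortcut is practical only for small $k$. With $w=100$ and $\alpha=0.1$, the number of configurations is far too large. Theorem~\ref{thm:hard} shows that in the worst case this growth cannot be avoided by any valid method that matches the iterative one. For such $w$, Theorem~\ref{thm:fast} gives a valid procedure, but it gains nothing over $\Bm$ when $\gamma\ge k$. Our results are theoretical, and we have not studied the size of the gains on real data.

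Two questions remain. We have determined the exponent of $m$ only up to a constant factor. Also, Theorem~\ref{thm:hard} compares methods at the same level. We do not know whether a valid polynomial-time method at level $\alpha$ can always match the iterative method at a slightly smaller level.

\end{document}
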